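# Optimal depth for universality of hardware-efficient ansatzes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardware-efficient ansatzes with a linear CZ or CNOT ladder are known to be universal, at a cost of $O(N^2)$ ansatz layers per gate on $N$ qubits. We show that $O(N)$ ansatz layers and no ancillas suffice for an entire layer of gates on arbitrary pairs. With $O(N)$ ancillas, a nearest-neighbor circuit of depth $D$ is realized exactly in depth $6D+2$ by the Ry-Rz-CZ ansatz and, if it is real, in depth $O(N+D)$ by the Ry-CNOT ansatz. These three bounds are optimal up to constant factors. We also show that the Ry-CZ ansatz, whose universality was left open, is efficiently simulable on a classical computer.

## I. Introduction

A hardware-efficient ansatz (HEA) alternates tunable single-qubit rotations with one fixed entangling layer [1]. Its entangling gates cannot be switched off individually, so it is not obvious which computations it contains, or at what depth.

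Iwakiri and Kanno [2] proved that the Ry-Rz-CZ ansatz is strictly universal and that the Ry-CNOT ansatz is computationally universal. They compile one gate at a time. An adjacent CNOT costs depth $O(N)$, a general CNOT costs $O(N^2)$, and the Ry-CNOT construction uses four extra qubits. They ask whether the Ry-CZ ansatz is also universal.

Related circuits have been studied before. Raussendorf [3] used the recurrence of a global CZ-and-Hadamard map to compute with linear time overhead; see also Ref. [4]. Clifford recurrences also underlie the universality proofs of Stephen et al. [5] and Martiel et al. [6]. Zang et al. [7] study the dynamical Lie algebras and recurrence periods of ansatzes with fixed entanglers. Barch, Mohseninia and Lidar [8] obtain constant depth overhead in a different model, with controllable diagonal Hamiltonians. To our knowledge, the optimal overhead for the ansatzes of Ref. [2] has not been determined.

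The table lists our bounds on the ansatz depth for a target with $D$ layers of gates on $N$ qubits. Targets for Ry-CNOT are real, and $m$ is the number of ancillas.

| Target | Ansatz | From Ref. [2] | This work | Lower bound |
|---|---|---|---|---|
| Arbitrary pairs | Ry-Rz-CZ | $O(N^3D)$ | $O(ND)$, $m=0$ | $N/2$ for $D=1$ |
| Arbitrary pairs | Ry-CNOT | $O(N^3D)$, $m=4$ | $O(ND)$, $m=0$ | $N-1$ for $D=1$ |
| Nearest neighbor | Ry-Rz-CZ | $O(N^2D)$ | $O(DN/(m+1))$, $m<N$ | $\Omega(D+N/(m+1))$ |
| Nearest neighbor | Ry-CNOT | $O(N^2D)$ | $O(N+D)$, $m=O(N)$ | $\Omega(N+D)$, any $m$ |

The terms $\Omega(D)$ refer to targets that have no shallower nearest-neighbor circuit.

The two ladders behave differently. Ancillas cut a CZ ladder into independent pieces, much as spacer qubits do in schemes with always-on couplings [9]. For the CNOT ladder, no number of ancillas brings the cost of even one CNOT below $N-1$. We therefore let the data travel along the chain and apply gates as they pass ancillas moving the other way.

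The traveling operators are the known gliders of Raussendorf's map [3,10]. The lower bound for the CZ ladder is a local version of the odd-weight obstruction of Bremner et al. [11]. The lower bound for the CNOT ladder reads the circuit sideways, as is done for dual-unitary circuits and their generalizations [12]. The result on Ry-CZ reduces it to the standard simulation of free fermions [13].

Section II fixes notation. Section III states and proves the theorems, Section IV discusses their consequences, and Section V concludes. Four longer arguments are in the Appendix.

## II. Preliminaries

### A. The ansatzes

Number the qubits of the chain $1,\dots,n$, starting from the top wire in the figures of Ref. [2]. Let $\Lambda_o$ and $\Lambda_e$ be the products of $\mathrm{CZ}_{j,j+1}$ over odd and even $j$, respectively. The two ladders are

$$
L_Z=\Lambda_e\Lambda_o,\qquad
L_X=\prod_{j\ \mathrm{even}}\mathrm{CNOT}_{j,j+1}\prod_{j\ \mathrm{odd}}\mathrm{CNOT}_{j,j+1},
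$$

where the first index is the control. An ansatz circuit of depth $M$ is

$$
U=R_M L\,R_{M-1}\cdots L\,R_0 .
$$

In the Ry-Rz-CZ ansatz, $L=L_Z$ and each $R_t$ applies $R_y$ and then $R_z$ to every qubit. In the Ry-CNOT and Ry-CZ ansatzes, $R_t$ contains only $R_y$ gates, and $L$ is $L_X$ and $L_Z$, respectively. All angles are independent.

### B. Realizing a target circuit

A *layer* is a set of one- and two-qubit gates with disjoint supports. It is *nearest-neighbor* if all its pairs are adjacent, and *real* if all its gates are real matrices.

Place $N$ data qubits and $m$ ancillas on a chain of $n=N+m$ sites. Let $J$ be the isometry that appends the ancillas in the state $|0\rangle$. We say that $U$ *realizes $V$ within $\varepsilon$* if

$$
\|UJ-e^{i\phi}JV\|\le\varepsilon
$$

for some phase $\phi$. When no error is mentioned, $\varepsilon=0$. The placement of the ancillas may be chosen freely.

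### C. Pauli rotations

A *string* is a tensor product of $I,X,Y,Z$, up to sign. Its *weight* is the number of factors other than $I$. A *rotation about $P$* is $e^{i\theta P}$. We write $P\doteq P'$ for equality up to a phase. Signs of strings are efficiently computable, and we absorb them into the angles.

Two identities are used throughout. If the strings $P,P'$ anticommute, then

$$
e^{i\pi P/4}e^{i\theta P'}e^{-i\pi P/4}=e^{i\theta\,(iPP')}. \tag{1}
$$

If a string $P$ commutes with a projector $\Pi$, then

$$
e^{i\pi P\Pi}=1-2\Pi. \tag{2}
$$

We also need an elementary decomposition, proved in Appendix 1.

**Lemma II.1.** Every element of $SO(8)$ on three consecutive qubits is a product of $O(1)$ rotations about the strings $Y_j$, $Y_jZ_{j+1}$ and $Z_jY_{j+1}$ on those qubits. Every real two-qubit gate is a product of $O(1)$ gates $R_y$ and CZ.

A real gate on one or two of the three qubits lies in $SO(8)$, since its determinant $\pm1$ is raised to an even power.

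## III. Results

Throughout, $N\ge3$, $D\ge1$, and all implied constants are absolute.

**Theorem III.1 (no ancillas).** Let $V$ be a product of $D$ layers on $N$ qubits, with gates on arbitrary pairs. Then $V$ is realized by an $N$-qubit Ry-Rz-CZ circuit of depth $O(ND)$. If the layers are real, it is also realized by an $N$-qubit Ry-CNOT circuit of depth $O(ND)$.

**Theorem III.2 (with ancillas).** Let $V$ be a product of $D$ nearest-neighbor layers on $N$ qubits.

- (a) For every $0\le m\le N-1$, $V$ is realized by a Ry-Rz-CZ circuit with $m$ ancillas and depth $O(DN/(m+1))$. For $m=N-1$, depth $6D+2$ suffices.
- (b) If the layers are real, $V$ is realized by a Ry-CNOT circuit on $28N$ qubits of depth $O(N+D)$.

**Theorem III.3 (lower bounds).** Allow arbitrary single-qubit gates in the $R_t$ and any placement of $m$ ancillas.

- (a) Let $N$ be even. A circuit with ladder $L_Z$ that realizes $\mathrm{CZ}_{1,2}\mathrm{CZ}_{3,4}\cdots\mathrm{CZ}_{N-1,N}$ within $1/4$ has depth at least $N/(2m+2)$.
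- (b) A circuit with ladder $L_X$ that realizes a single CNOT on two of $N$ data qubits within $1/4$ has depth at least $N-1$, for every $m$.

**Theorem III.4 (Ry-CZ).** Consider an $n$-qubit Ry-CZ circuit of depth $M$ with input $|0^n\rangle$. With $\mathrm{poly}(n,M)$ arithmetic operations, one can compute any output probability, compute the expectation of any string, and sample from the output distribution.

### A. The Ry-Rz-CZ ansatz

We may allow arbitrary single-qubit gates between ladders, at a total extra depth of 2. To see this, write each gate as $R_zR_yR_z$ and commute its first $R_z$ back through the preceding ladder. The $R_z$ gates left over at the beginning are placed in front of two extra ladders, which cancel because $L_Z^2=1$. Below, *cost* means the number of ladders when single-qubit gates are free.

**Step 1. Rotations on triples.** We have

$$
L_Ze^{i\theta X_j}L_Z=e^{i\theta Z_{j-1}X_jZ_{j+1}}\quad(1<j<n),\qquad
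L_Ze^{i\theta X_1}L_Z=e^{i\theta X_1Z_2}.
$$

After local changes of basis, rotations about weight-three strings on disjoint consecutive triples therefore cost 2 in total. Every two-qubit gate is a product of single-qubit gates and three rotations about $XX$, $YY$ and $ZZ$ [14]. Hence any gate on sites $(1,2)$ costs 6.

**Step 2. Swaps.** Let $\Pi=(1-XX-YY-ZZ)/4$ act on sites $(j,j+1)$. Put $c=j+2$, or $c=j-1$ if $j+1=n$. By Eq. (2),

$$
\mathrm{SWAP}_{j,j+1}=1-2\Pi=e^{i\pi Z_c\Pi}.
$$

This is a product of one single-qubit rotation and three rotations from Step 1. Treating the four classes of $j$ modulo 4 in turn, a layer of adjacent swaps costs $O(1)$. By odd-even transposition sorting, any permutation costs $O(n)$.

**Step 3. An arbitrary layer.** Suppose the layer has $k$ two-qubit gates. Permute the qubits so that the pairs occupy the cells $(1,2),\dots,(2k-1,2k)$. Now exchange the contents of neighboring cells in a brickwork pattern, at cost $O(1)$ per round.

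Each pair moves one cell per round, except that it waits one round and reverses at either end. It therefore visits the first cell within $2k$ rounds. Apply its gate on its first visit, and finally restore the original order. The cost is $O(n)$, which proves the first half of Theorem III.1.

**Step 4. Ancillas.** Divide the data into $m+1$ segments of length at most $\lceil N/(m+1)\rceil$, with one ancilla between consecutive segments. While an ancilla is in $|0\rangle$, both CZ gates touching it act trivially. Each segment is then an independent ansatz.

Gates inside the segments are performed in parallel by Step 3, or by Step 1 for segments of length two. All costs are even, so they can be equalized using $L_Z^2=1$.

A gate across an ancilla at site $a$ needs three rotations about $Z_{a-1}Z_{a+1}$, up to single-qubit gates. On the ancilla state $|0\rangle$, these equal rotations about $Z_{a-1}Z_aZ_{a+1}$. The triples belonging to one layer are disjoint, so all such gates together cost 6. For $m=N-1$ these are the only two-qubit gates. This proves Theorem III.2(a). ∎

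### B. The Ry-CNOT ansatz

Depths add when Ry-CNOT circuits are concatenated, because consecutive $R_y$ gates merge [2].

**Step 1. Nearest-neighbor layers.** The starting point is the following statement, proved in Appendix 2.

**Proposition III.5.** For $n\ge3$, every real nearest-neighbor layer on $n$ qubits is realized by an $n$-qubit Ry-CNOT circuit of depth $O(n)$.

**Step 2. Traveling strings.** Define

$$
G=H^{\otimes n}L_Z,\qquad \rho_u=Z_{u-1}X_u,\qquad \lambda_v=X_vZ_{v+1},
$$

omitting factors outside the chain. We have $G^\dagger X_jG=Z_j$ and $G^\dagger Z_jG=Z_{j-1}X_jZ_{j+1}$. Thus $P\mapsto G^\dagger PG$ acts as the cycle

$$
\lambda_0\to\lambda_1\to\cdots\to\lambda_n\to\rho_{n+1}\to\rho_n\to\cdots\to\rho_1\to\lambda_0 . \tag{3}
$$

These strings generate all strings, so $G^{2n+2}$ is a scalar, in agreement with Ref. [3].

For $1\le u\le v\le n$ with $u\equiv v \pmod 2$, put

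$$
z_{u,v}=Z_uX_{u+1}Z_{u+2}\cdots X_{v-1}Z_v
=Z_u\lambda_{u+1}\lambda_{u+3}\cdots\lambda_{v-1}
=\rho_{u+1}\rho_{u+3}\cdots\rho_{v-1}Z_v .
$$

Then $G^\dagger z_{u,v}G=z_{u-1,v+1}$ for $u>1$ and $v<n$. For indices in $[1,n]$, the following rules hold.

- **(C1)** Every $\rho$ commutes with every $\lambda$. Two $\rho$'s, or two $\lambda$'s, anticommute exactly when their indices differ by one.
- **(C2)** $z_{u,v}$ anticommutes with $\rho_w$ exactly when $w=u$, and with $\lambda_w$ exactly when $w=v$.
- **(C3)** $z_{u,v}$ and $z_{u',v'}$ commute if $u\equiv u'\pmod2$, and also if $u<u'\le v<v'$.

Rule (C1) follows from the definitions, and (C2) from the two product formulas. For (C3), strings of equal parity agree wherever they overlap. In the remaining case, they overlap on an even number of sites and anticommute on each.

**Step 3. Sweeps.** For $2\le u<v\le n$ with $u\equiv v\pmod 2$, define the string

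$$
Y_{u,v}\doteq
\begin{cases}
z_{u,v}\,\rho_u,&u+v\equiv2\pmod4,\\
z_{u,v}\,\lambda_v,&u+v\equiv0\pmod4.
\end{cases} \tag{4}
$$

A *sweep* applies one rotation about each $Y_{u,v}$, with arbitrary angles, in order of increasing $v-u$.

**Proposition III.6.** Every sweep is realized by an $n$-qubit Ry-CNOT circuit of depth $O(n)$.

*Proof.* Let $H_o$ and $H_e$ apply Hadamard gates to the odd and even sites. Then $L_X=H_o\Lambda_eH^{\otimes n}\Lambda_oH_e$. Set

$$
Q=H_e\Lambda_e,\qquad F=R_y(\pi/2)^{\otimes n}L_X .
$$

Since $R_y(\pi/2)=XH$ and $Q^\dagger H^{\otimes n}L_XQ=G$, the operator $Q^\dagger FQ$ equals $G$ up to a Pauli factor. In particular, for $T=2n+2$, the real operator $F^T$ is a product of $X$ and $Z$ gates, up to sign.

For arbitrary $R_y$ layers $R_t$, the circuit

$$
FR_{T-1}\cdots FR_0=F^T\prod_{t=T-1}^{0}F^{-t}R_tF^t
$$

is a Ry-CNOT circuit of depth $T$. Multiply it by $Q$ on the right and by $Q^\dagger F^{-T}$ on the left. By Proposition III.5, this adds depth $O(n)$. The rotation at site $j$ and time $t$ becomes a rotation about

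$$
G^{-t}\Lambda_eY_j\Lambda_eG^t .
$$

For $1<j<n$, the string $\Lambda_eY_j\Lambda_e$ is $\doteq Z_j\rho_j$ if $j$ is odd and $\doteq Z_j\lambda_j$ if $j$ is even. Taking $j=(u+v)/2$ and $t=(v-u)/2$, Step 2 gives Eq. (4). ∎

**Step 4. Distant pairs.** By Lemma II.1, it suffices to apply $\mathrm{CZ}_{k,l}$ to an arbitrary set of disjoint pairs $k<l$ in depth $O(n)$. Pairs with $l-k<12$ take $O(1)$ real nearest-neighbor layers in total, using swaps.

Give each remaining pair the windows $[k,k+3]$ and $[l-7,l]$. A pair has overlapping windows with only $O(1)$ other pairs. Greedy coloring therefore splits the pairs into $O(1)$ classes with disjoint windows. We treat one class.

For each pair, choose an even $u\in\{k,k+1\}$, and choose $v\in[l-7,l-4]$ with $u+v\equiv2\pmod4$. Conjugation by $\Lambda_o$ sends $\rho_u$ to $X_u$, and sends $\lambda_w$ to $X_w$ for odd $w$. It therefore sends $Y_{u,v}$ and $Y_{u,v+4}$ to

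$$
P=Y_uX_{u+1}X_{u+3}\cdots X_{v-1}\qquad\text{and}\qquad PX_{v+1}X_{v+3},
$$

up to sign. A further conjugation by $\mathrm{CZ}_{u,u+2}$ multiplies both strings by $Z_{u+2}$, and leaves the strings of the other pairs unchanged.

All these strings commute, including those of different pairs. On odd sites they contain only $I$ and $X$, and different pairs use different even sites. Two sweeps and $O(1)$ nearest-neighbor layers thus apply, for all pairs at once,

$$
e^{i\pi P\Pi}=1-2\Pi,\qquad \Pi=\tfrac14(1-Z_{u+2})(1-X_{v+1}X_{v+3}).
$$

Real Clifford circuits inside the windows take $Z_{u+2}$ to $Z_k$ and $X_{v+1}X_{v+3}$ to $Z_l$. Conjugating by them turns $1-2\Pi$ into $\mathrm{CZ}_{k,l}$. This completes the proof of Theorem III.1. ∎

**Step 5. Many layers in one sweep.** Take $n=28N$, with the data on sites $2,4,\dots,2N$. An *elementary layer* is specified by a class $c\in\{0,2\}$ and one of the three types

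$$
Y_u,\qquad Y_uZ_{u+2},\qquad Z_{u-2}Y_u .
$$

It rotates about the strings of that type, with independent angles, for all $u\equiv c\pmod4$ for which the string lies on the data.

By Lemma II.1, applied in parallel to disjoint triples of data qubits, the target is a product of $O(D)$ elementary layers. Appendix 3 proves the following.

**Proposition III.7.** Any sequence of $N$ elementary layers is realized by one sweep, preceded and followed by $O(1)$ real nearest-neighbor layers.

Each group of $N$ elementary layers therefore takes depth $O(N)$. There are $O(1+D/N)$ groups, which proves Theorem III.2(b). ∎

### C. Lower bounds

**The CZ ladder.** The weight of a string $X^xZ^z$ is congruent to $\sum_i(x_i+z_i+x_iz_i)$ modulo 2. Conjugation by $L_Z$ replaces $z$ by $z+Ax$, where $A$ is the adjacency matrix of the chain. The weight changes by

$$
\sum_i(Ax)_i+x^TAx\equiv x_1+x_n\pmod2 .
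$$

So $L_Z$ preserves the parity of the weight of any string that avoids both ends. It enlarges the support by at most one site on each side. Single-qubit gates preserve both weight and support.

Some interval of at least $N/(m+1)$ sites contains only data. If $M<N/(2m+2)$, it contains an interval $[j-M,j+M]$. Then $U^\dagger X_jU$ is a linear combination of odd-weight strings on the data alone.

For the target $V$, the string $V^\dagger X_jV$ has weight two. These two unitaries are orthogonal in the Hilbert–Schmidt inner product, so their operator-norm distance is at least $\sqrt2$. Realization within $\varepsilon$ bounds that distance by $2\varepsilon$. This proves Theorem III.3(a). ∎

**The CNOT ladder.** Here we use a trace bound, proved in Appendix 4. The symbol $\|\cdot\|_2$ denotes the Frobenius norm.

**Proposition III.8.** Let $U$ have ladder $L_X$, depth $M\ge1$, and arbitrary single-qubit gates. For all $2\times2$ matrices $\sigma_1,\dots,\sigma_n$,

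$$
\bigl|\operatorname{Tr}[U(\sigma_1\otimes\cdots\otimes\sigma_n)]\bigr|\le2^{M/2}\prod_j\|\sigma_j\|_2 .
$$

Let $V$ be a CNOT on two data qubits, and put

$$
f=2^{-N}\operatorname{Tr}(V^\dagger J^\dagger UJ).
$$

Realization within $1/4$ requires $|f|\ge3/4>2^{-1/2}$.

If $M=0$, let $g$ be the gate on the target qubit. Then $|f|\le(|\operatorname{Tr}g|+|\operatorname{Tr}Xg|)/4\le2^{-1/2}$. Hence $M\ge1$.

Now write $V=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes X$, and apply Proposition III.8 to each term, with $\sigma_j=|0\rangle\langle0|$ on the ancillas. This gives

$$
|f|\le2\cdot2^{-N}\cdot2^{M/2}\cdot2^{(N-1)/2}=2^{(M-N+1)/2}.
$$

Therefore $M\ge N-1$, which proves Theorem III.3(b). ∎

The bound is attained. For $N=2^k+1$, Appendix 2 shows that $L_X^{N-1}=\mathrm{CNOT}_{1,N}$.

### D. The Ry-CZ ansatz

Add idle qubits $0$ and $n+1$ in the state $|0\rangle$. Move all ladders to the end of the circuit. What remains is $L_Z^M$ times a product of rotations about $Y_j$ and $Z_{j-1}Y_jZ_{j+1}$, with $1\le j\le n$.

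Introduce the Majorana operators $a_j=Y_0\cdots Y_{j-1}Z_j$ and $b_j=Y_0\cdots Y_{j-1}X_j$. They satisfy

$$
Y_j\doteq a_jb_j,\qquad
Z_{j-1}Y_jZ_{j+1}\doteq b_{j-1}a_{j+1},\qquad
Z_jZ_{j+1}\doteq b_ja_{j+1}.
$$

All rotations are thus quadratic in the $2n+2$ operators $b_0,a_1,b_1,\dots,b_n,a_{n+1}$. The pairs $(b_j,a_{j+1})$, $0\le j\le n$, form $n+1$ fermionic modes, and each has a definite occupation in the input.

For quadratic rotations acting on such an input, Wick's theorem gives two kinds of quantities as Pfaffians computable in polynomial time [13]. These are the expectations of Majorana monomials, and the joint occupation probabilities of any subset of the modes.

The diagonal factor $L_Z^M$ does not affect the output distribution. Since $Z_0=1$, the first $k$ output bits are in bijection with the occupations of modes $0,\dots,k-1$. We can therefore compute the probability of every prefix and sample bit by bit.

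Finally, conjugation by $L_Z^M$ takes a string to a string. Every string is, up to phase, a product of operators $Y_j$ and $Z_j$. Replacing each $Z_j$ by $Z_0Z_j$ makes it a Majorana monomial with the same expectation. This proves Theorem III.4. ∎

## IV. Discussion

An ansatz circuit of depth $M$ is itself a product of $3M+1$ nearest-neighbor layers. Let $D^*$ be the least number of nearest-neighbor layers realizing a unitary, and let $M^*$ be its least Ry-Rz-CZ depth, with ancillas allowed in both. Then, for every unitary,

$$
(D^*-1)/3\le M^*\le6D^*+2 .
$$

The first inequality also holds for Ry-CNOT, and gives the terms $\Omega(D)$ in the table. Together with Theorem III.3(b), it shows that $O(N+D)$ is the optimal general bound for that ansatz. The additive $N$ is a real difference between the two ladders.

The restriction to real targets does not matter for sampling. Following Ref. [15], place a reference qubit next to each data qubit. Replace a gate $a+ib$, with $a$ and $b$ real, by $a\otimes I+b\otimes iY$ acting also on an adjacent reference. Prepare the references in the real state

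$$
\bigl(|{+i}\rangle^{\otimes N}+|{-i}\rangle^{\otimes N}\bigr)/\sqrt2,
$$

using the real isometry $|{\pm i}\rangle|0\rangle\mapsto|{\pm i}\rangle|{\pm i}\rangle$ repeatedly. This takes $O(N)$ nearest-neighbor layers.

The two orthogonal branches apply the target and its complex conjugate, which have the same output distribution on input $|0^N\rangle$. By Lemma II.1 and Theorem III.2(b), a Ry-CNOT circuit with $O(N)$ qubits and depth $O(N+D)$ therefore reproduces exactly the output distribution of any depth-$D$ nearest-neighbor circuit.

Theorem III.4 answers the question of Ref. [2]: the linear Ry-CZ ansatz is not computationally universal unless $\mathrm{BQP}=\mathrm{BPP}$.

One gap remains. Without ancillas, we have proved the bound $O(ND)$ optimal only for bounded $D$. We do not know whether deep nearest-neighbor targets admit ancilla-free depth $O(N+D)$. We have not optimized the constants for Ry-CNOT, and we make no claim about average-case hardness.

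## V. Conclusion

The Ry-Rz-CZ ansatz realizes a whole layer of arbitrary gates in depth $O(N)$ without ancillas, and the Ry-CNOT ansatz does the same for real gates. With linearly many ancillas, their optimal depths for nearest-neighbor targets are $\Theta(D)$ and $\Theta(N+D)$, respectively. The Ry-CZ ansatz on a line is a free-fermion circuit and is efficiently simulable at every polynomial depth.

## Appendix: Proof details

### 1. Proof of Lemma II.1

Conjugation by $R_y(\pi/2)$ exchanges $X$ and $Z$ up to sign. We write $\bullet$ for a letter that may be chosen freely from $\{X,Z\}$. The notation $P*P'\to P''$ means that the free letters can be chosen so that $P$ and $P'$ anticommute and $PP'\doteq P''$. Equation (1) then gives rotations about $P''$.

From the strings in the lemma we obtain

$$
\begin{aligned}
(Y\bullet I)*(IY\bullet)&\to(Y\bullet\bullet),&
(Y\bullet\bullet)*(\bullet\bullet Y)&\to(\bullet Y\bullet),\\
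(Y\bullet I)*(I\bullet Y)&\to(YYY),&
(Y\bullet\bullet)*(I\bullet Y)&\to(YI\bullet),
\end{aligned} \tag{5}
$$

together with their mirror images. With the starting strings, these are all 28 three-qubit strings with an odd number of $Y$'s.

Every matrix in $SO(8)$ is a product of 28 rotations in coordinate planes. The generator $i(|x\rangle\langle y|-|y\rangle\langle x|)$ of a plane rotation is a combination of four strings with an odd number of $Y$'s. These strings flip the same bits, and therefore commute. This proves the first claim.

On two qubits, $R_y$ and CZ give rotations about $YI$, $IY$, $Y\bullet$ and $\bullet Y$. The same argument gives all of $SO(4)$, and one more CZ accounts for determinant $-1$. ∎

### 2. Proof of Proposition III.5

On bit strings, $L_X$ acts as $1+B$ over $\mathbb F_2$, where $B$ is strictly lower triangular with all subdiagonal entries equal to 1. We have

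$$
(1+B)^{2^k}=1+B^{2^k}.
$$

Hence $L_X^K=1$ for $K=2^{\lceil\log_2n\rceil}<2n$, as shown in Ref. [2]. For $n=2^k+1$, the same identity gives $L_X^{n-1}=\mathrm{CNOT}_{1,n}$.

For any $R_y$ layer $R$, both $L_XRL_X^{-1}$ and $L_X^{-1}RL_X$ are therefore realized in depth $K$. Direct conjugation shows that $L_XY_jL_X^{-1}$ and $L_X^{-1}Y_jL_X$ are

$$
Z_{j-1}Y_jX_{j+1}X_{j+2}\qquad\text{and}\qquad Z_{j-2}Z_{j-1}Y_jX_{j+1},
$$

in this order for odd $j$ and in the opposite order for even $j$. Factors outside the chain are omitted. So the patterns $(\bullet Y\bullet\bullet)$ and $(\bullet\bullet Y\bullet)$ are available with the $Y$ at any site.

On four consecutive sites, the last of which may lie outside the chain,

$$
(\bullet Y\bullet\bullet)*(\bullet\bullet Y\bullet)\to(Y\bullet\bullet I).
$$

Thus $(Y\bullet\bullet)$ is available on every triple, and by reflection so is $(\bullet\bullet Y)$. Equation (5) gives $(\bullet Y\bullet)$ on every triple. Next,

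$$
(\bullet Y\bullet I)*(\bullet Y\bullet\bullet)\to(IIY\bullet), \tag{6}
$$

which gives $Y_j\bullet_{j+1}$ for $3\le j<n$.

The string $Y_1\bullet_2$ is a truncation of $(\bullet\bullet Y\bullet)$, so it is already available. Using it in Eq. (6), with the first site omitted, gives $Y_2\bullet_3$. Reflection gives $\bullet_jY_{j+1}$ for all $j<n$.

By Lemma II.1, every real nearest-neighbor gate is now a product of $O(1)$ rotations about strings $L_X^sY_jL_X^{-s}$ with $s\in\{0,\pm1\}$. All of them lie within a bounded distance of the gate.

Split a layer into $O(1)$ classes of gates whose neighborhoods are disjoint. Within a class, interleave the sequences into $O(1)$ rounds, each using a single value of $s$. Each round has depth at most $K$. ∎

### 3. Proof of Proposition III.7

**First encoding.** Apply $H$ to the odd sites and then apply $\Lambda_o$. The state now lies in the subspace $\mathcal C$ on which $\lambda_v=1$ for every odd $v$. The data operators $X_u$ and $Z_u$ have become $\rho_u$ and $Z_u$.

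For even $u\le v$, we have $z_{u,v}=Z_u$ and $\rho_{u+1}=Z_uZ_{u+2}$ on $\mathcal C$. Up to phases, the three elementary types therefore act on $\mathcal C$ as

$$
z_{u,v}\rho_u\quad(\text{any even }v\ge u),\qquad \rho_u\rho_{u+1},\qquad \rho_u\rho_{u-1}. \tag{7}
$$

Each of these preserves $\mathcal C$.

**Schedule.** Call the family of strings $Y_{u,v}$ with fixed $v$ the *line* $v$. Number the elementary layers $r=0,\dots,N-1$. To layer $r$, with class $c$, assign the number

$$
w\in\{4N+24r,\ 4N+24r+2\}\qquad\text{with}\qquad w+c\equiv2\pmod4 .
$$

A layer of the first type uses line $w$ alone. For the type $\rho_u\rho_{u\pm1}$, put

$$
v_1=w,\qquad v_2=w+8\mp1,\qquad v_3=w+16,
$$

and use the lines $v_a$, $v_a+2$ and $v_a+4$ for $a=1,2,3$. On each line we use only first indices in $[2,2N]$, all in one class modulo 4. All other angles are zero. The lines used lie in $[4N,n-2]$ and differ by at least 2.

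The sweep can be reordered by increasing line number. Indeed, take two strings in use, $Y_{u,v}$ and $Y_{u',v'}$, with $v<v'$ but $v'-u'\le v-u$. Then

$$
u'-u\ge v'-v\ge2\qquad\text{and}\qquad u<u'<v<v',
$$

so they commute by (C1)–(C3). The strings used on a single line also commute by these rules.

**Three lines.** Define

$$
S_v=\lambda_{v+1}\lambda_{v+3},\qquad s_v=i\lambda_{v+1}\lambda_{v+2}.
$$

For $x+v\equiv2\pmod4$, the lines $v$, $v+2$ and $v+4$ supply the strings

$$
P_x\doteq z_{x,v}\rho_x,\qquad P'_x\doteq z_{x,v+2}\lambda_{v+2},\qquad P''_x\doteq P_xS_v .
$$

By (C1)–(C3), $P_x$ and $P'_x$ anticommute, strings with different $x$ commute, and $S_v$ commutes with all of them. Moreover,

$$
P_xP'_x\doteq\rho_x\lambda_{v+1}\lambda_{v+2}\doteq\rho_xs_v .
$$

On an eigenspace of $S_v$ we have $P''_x=\pm P_x$. Choose angles $\pm\pi/4$ on the outer two lines so that Eq. (1) applies. The three lines then perform

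$$
\prod_x e^{i\theta_x\rho_xs_v} \tag{8}
$$

with arbitrary angles $\theta_x$.

**Nine lines.** For $u\equiv c\pmod4$, each of $u+v_1$, $(u\pm1)+v_2$ and $u+v_3$ is congruent to 2 modulo 4. Equation (8) thus supplies, in this order, rotations about

$$
\rho_us_{v_1},\qquad \rho_{u\pm1}s_{v_2},\qquad \rho_us_{v_3}.
$$

The first two anticommute, and strings belonging to different $u$ commute. The five operators

$$
S_{v_1},\quad S_{v_2},\quad S_{v_3},\quad s_{v_1}s_{v_2},\quad s_{v_1}s_{v_3} \tag{9}
$$

are real and symmetric. They commute with one another and with these three strings.

On a joint eigenspace of the operators (9), the third string is $\pm$ the first. A second use of Eq. (1) gives rotations about $i\rho_u\rho_{u\pm1}s_{v_1}s_{v_2}$. On that eigenspace these are rotations about $i\rho_u\rho_{u\pm1}$, with arbitrary angles, as required by Eq. (7).

**Second encoding.** It remains to put the state into a joint eigenspace of the operators (9). They belong to the group $\Gamma$ generated by $-1$ and $\lambda_{w+1},\dots,\lambda_{w+19}$.

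The generators with odd index, together with $-1$, form a maximal commuting subgroup of $\Gamma$. To see this, take a product containing an even-index generator, and let $e$ be the smallest such index. The product anticommutes with $\lambda_{e-1}$. This maximal subgroup acts by scalars on $\mathcal C$.

Process the five operators one at a time, maintaining a maximal commuting subgroup that acts by scalars on the current subspace. If the next operator $S$ commutes with the subgroup, it belongs to it and is already a scalar. Otherwise, choose an element $g$ of the subgroup that anticommutes with $S$ and equals $+1$ on the subspace. Apply the real orthogonal operator

$$
(1+Sg)/\sqrt2 .
$$

On the current subspace it acts as $(1+S)/\sqrt2$. It therefore makes $S=1$ and preserves the values of the operators processed earlier. It also normalizes $\Gamma$, so the conjugated subgroup is again maximal commuting.

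Each such operator is a rotation about a string on the 20 sites $w+1,\dots,w+20$ with an odd number of $Y$'s. A bounded circuit of $H$, CNOT and swap gates reduces this string to a single $Y$. The intervals for different elementary layers are disjoint. Hence the product $W$ of all these operators consists of $O(1)$ real nearest-neighbor layers, and on $W\mathcal C$ every operator (9) of every layer is a scalar.

**Decoding.** The operator $W$ is built from $\lambda$'s, so it commutes with every $\rho_x$ in use. It contains no $\lambda_w$ for a line $w$ assigned to a first-type layer. By (C2), it also commutes with the strings used on those lines.

Thus $W$ commutes with all the operators (7) that we apply. Each elementary layer preserves $W\mathcal C$ and acts as intended on the encoded data. Undoing $W$ and the first encoding returns the data to their sites and every ancilla to $|0\rangle$. ∎

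### 4. Proof of Proposition III.8

Expand each CNOT as $\sum_{c=0}^1|c\rangle\langle c|\otimes X^c$. Each bond then carries a vector of $M$ bits, one for each ladder. The trace becomes

$$
\langle0^M|\,T_1T_2\cdots T_n\,|\mathbf 1\rangle,\qquad
|\mathbf 1\rangle=\sum_{c\in\{0,1\}^M}|c\rangle .
$$

Here $T_j(a,c)$ is the trace on site $j$, with bits $a$ on its left bond and $c$ on its right bond. The boundary vectors express that site 1 is never a target and site $n$ is never a control. Since $\||\mathbf 1\rangle\|=2^{M/2}$, it suffices to prove $\|T_j\|\le\|\sigma_j\|_2$.

Let $g_0,\dots,g_M$ be the single-qubit gates on site $j$, and put $\tau=g_0\sigma_jg_M$. An odd site is first a control and then a target, so ladder $t$ contributes $|a_t\oplus c_t\rangle\langle c_t|$. Therefore

$$
T_j(a,c)=\tau(c_1,\,a_M\oplus c_M)\prod_{t=1}^{M-1}g_t(c_{t+1},\,a_t\oplus c_t). \tag{10}
$$

Each column of this matrix is a product vector in $a_1,\dots,a_M$. Consider two different columns $c,c'$ with $c_1=c'_1$, and let $t+1$ be the first position at which they differ. Their $t$-th factors are distinct rows of the unitary $g_t$, with entries permuted in the same way. Hence the columns are orthogonal.

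Every column with $c_1=b$ has the same norm as row $b$ of $\tau$. Split $T_j$ into the two blocks $T^{(0)}$ and $T^{(1)}$ according to $c_1$. Then

$$
\|T_j\|^2\le\|T^{(0)}\|^2+\|T^{(1)}\|^2=\|\tau\|_2^2=\|\sigma_j\|_2^2 .
$$

On an even site, ladder $t$ contributes $|c_t\rangle\langle a_t\oplus c_t|$. Transposing the product inside the trace gives Eq. (10) again, with the order of the ladders reversed and the matrices transposed. The same bound follows. ∎
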